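\documentclass[12pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{patterns}
\usepackage{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FQW}{\mathcal{FQW}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\hopt}{h_{\mathrm{OPT}}}
\newcommand{\hbl}{h_{\mathrm{BL}}}
\newcommand{\StripPacking}{\textsc{Strip Packing}}
\newcommand{\BottomLeftAlgorithm}{\textsc{Bottom-Left Algorithm}}
\newcommand{\BL}{\textsc{BL}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\capl}{cap}

\parskip=\smallskipamount
\let\epsilon=\varepsilon

\begin{document}

\title{A Short Proof of the 13/6-Approximation Ratio of the Bottom-Left Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
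\maketitle

\begin{abstract}
The \StripPacking\ problem asks for a packing of axis-parallel rectangles of least height
in a strip of given width. The \BottomLeftAlgorithm\ goes through the rectangles in a
prescribed order and puts each one as low as possible, and then as far left as possible.
Hougardy and Zondervan recently found an ordering for which the resulting height is at most
$13/6$ times the optimum. Their analysis classifies horizontal lines by the number of
rectangles they meet and then solves a quadratic program. We give a short, self-contained
proof of their theorem, for the same ordering. The entire loss beyond the factor~$2$ is
charged to one explicit region, which is one third as wide as the strip and whose thickness
is at most half the optimum.
\end{abstract}

\section{Introduction}
In \StripPacking, a set of rectangles has to be placed in a vertical strip, without rotation
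or overlap, so that the packing is as low as possible. The problem contains
\textsc{Bin Packing}, and so no polynomial-time algorithm has an absolute approximation
ratio below~$3/2$ unless $\mathrm{P}=\mathrm{NP}$.

One of the oldest heuristics for the problem is the \BottomLeftAlgorithm, or \BL\ algorithm,
of Baker, Coffman, and Rivest~\cite{BCR1980}. Its quality depends on the order in which it
receives the rectangles. A bad order can lead to an arbitrarily large ratio, whereas sorting
by decreasing width guarantees ratio~$3$~\cite{BCR1980}. This guarantee was first improved by
Hougardy and Zondervan~\cite{HZ2026}. Their \emph{$\FQW$-ordering} starts with a row of tall
rectangles, continues by decreasing width, and saves the rectangles wider than half the strip
for the end. They proved the following result.

\begin{restatable}[Hougardy and Zondervan~\cite{HZ2026}]{theorem}{thmmain}
\label{thm:main}
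With the $\FQW$-ordering, the \BottomLeftAlgorithm\ packs every \StripPacking\ instance into
a height of at most $13/6$ times the optimum.
\end{restatable}

The difficulty is that some horizontal lines of the packing are less than half occupied,
because a rectangle may stand next to the first row and stick out above it, leaving a gap on
its left. The proof in~\cite{HZ2026}, which is the only one we know of, cuts the strip into
regions of several kinds. In the critical regions it groups the lines by the number of
rectangles they meet, compares lines within a group and between groups, and bounds the empty
area by a quadratic program.

Our contribution is a proof of Theorem~\ref{thm:main} that needs none of these steps. We put
an imaginary \emph{cap} on each rectangle of the first row and keep the parts of the caps that
lie in the left third of the strip. A single inequality (Lemma~\ref{lem:line}) says that
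whatever a line lacks to be half occupied is paid for by its intersection with this region.
The area of the region is evident from its shape, and the theorem follows by integration.

\subparagraph*{Related Work.}
The study of gaps on a horizontal line, at the moment when a rectangle is first placed above
it, goes back to~\cite{BCR1980}. From~\cite{HZ2026} we take the ordering and its basic
properties (Lemma~\ref{lem:first_row} below). We also use their observations that the lines
in question are at least one third occupied, that the leftmost rectangle outside the first row
on such a line leans against the first row or the strip boundary, and that the top of the
packing can be paired with its bottom~\cite[Lemmas~3, 8, 9, and~12]{HZ2026}. All of this is
proved again here. The new ingredient is the charging to the caps.

No ordering gives the \BL\ algorithm a ratio below~$4/3$~\cite{HZ2024}, which improves on a
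bound of~$5/4$ by Brown~\cite{Brown1980}. Other algorithms for \StripPacking\ reach the
absolute ratios~$2$~\cite{Schiermeyer1994,Steinberg1997} and~$5/3+\epsilon$~\cite{HJPS2014},
and Kenyon and R\'emila~\cite{KR2000} gave an asymptotic approximation scheme.

\section{Preliminaries}
We scale the strip to width~$1$. An instance is then a finite set~$\R$ of rectangles, where
$r\in\R$ has width $0<w_r\le 1$ and height $h_r>0$. At position $(x_r,y_r)$, the
rectangle~$r$ \emph{occupies} the half-open box $[x_r,x_r+w_r)\times[y_r,y_r+h_r)$. In a
\emph{packing}, these boxes are pairwise disjoint subsets of $[0,1)\times[0,\infty)$. The
\emph{height} of a packing is $\max_r (y_r+h_r)$, and $\hopt$ is the least possible height.
We write $\area(\cdot)$ for total area and $h_{\max}$ for the largest height of a rectangle.
Clearly $\area(\R)\le\hopt$ and $h_{\max}\le\hopt$. For $y\ge0$, let $\ell_y$ be the
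horizontal line $[0,1)\times\{y\}$.

\subsection{The \BottomLeftAlgorithm}
The \BL\ algorithm treats the rectangles in a given order. Among the positions for~$r$ that
lie in the strip and avoid all earlier rectangles, it selects the one with the smallest~$y_r$
and, subject to this, the smallest~$x_r$. We call the final height~$\hbl$.

Two facts follow directly from this rule. First, placing~$r$ raises the height of the packing
by at most~$h_r$, since $r$ could be put above everything else. Second, if $x_r>0$, then $r$
has a \emph{left supporter}, that is, an earlier rectangle~$s$ with $x_s+w_s=x_r$ such that
some horizontal line meets both $s$ and~$r$. Without one, $r$ could slide to the left.

\section{The 13/6-Approximation}
Section~\ref{sec:algorithm} recalls the ordering, and Section~\ref{sec:setup} defines the
caps. We prove the inequality for a single line in Section~\ref{sec:line} and deduce
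Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\subsection{The Algorithm}\label{sec:algorithm}
Start with $\F=\varnothing$, scan the rectangles by decreasing height, and add a rectangle
to~$\F$ whenever the total width of~$\F$ stays at most~$1$. Of the rejected rectangles, those
of width at most~$1/2$ form the set~$\Q$ and the others form the set~$\W$. The
\emph{$\FQW$-ordering} lists $\F$ by decreasing height, then $\Q$ by decreasing width, and
then $\W$ in any order. All ties may be broken arbitrarily. From now on, positions refer to
the \BL\ packing for this ordering.

The rectangles of~$\F$ stand side by side on the bottom of the strip and form a staircase that
descends from the left boundary. Thus, if $f(y)$ is the total width of the rectangles in~$\F$
of height greater than~$y$, then $\F$ occupies exactly the part $[0,f(y))$ of the
line~$\ell_y$, and it occupies the whole box $[0,f(y))\times[0,y]$.

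\begin{lemma}\label{lem:first_row}
Let $q\in\Q$. Then $f(y)>1-w_q$ for $0\le y<h_q$. Moreover, $y_q\ge h_q$ and
$h_q\le\frac12\hopt$.
\end{lemma}
\begin{proof}
When the scan rejected~$q$, the rectangles already in~$\F$ had total width greater
than~$1-w_q$, and each had height at least~$h_q$. This proves the first claim. It follows that
no line below height~$h_q$ has room for~$q$, so $y_q\ge h_q$. If $h_q>\frac12\hopt$, then in
an optimal packing the line at height~$\frac12\hopt$ would meet $q$ and all these rectangles.
This is impossible, as their total width exceeds~$1$.
\end{proof}

\subsection{Setup of Analysis}\label{sec:setup}
Let $h$ be the largest height of a rectangle in~$\Q$, with $h=0$ if $\Q=\varnothing$. The
\emph{cap} of a rectangle $p\in\F$ is the box
\[
  [x_p,x_p+w_p)\times[h_p,h_p+h).
\]
Caps serve only for accounting and may overlap rectangles of the packing. Let $C$ be the set
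of points that lie in a cap and have $x$-coordinate less than~$1/3$ (see
Figure~\ref{fig:caps}). Every vertical line meets at most one cap, so
\begin{equation}\label{eq:area_C}
  \area(C)\le h/3 .
\end{equation}
We write $\capl(y)$ for the length of $\ell_y\cap C$, and $\occ(y)$ for the length of the
part of~$\ell_y$ that is occupied by $\F\cup\Q$ in the final packing.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
  \tikzset{frect/.style={fill=blue!20!white, draw=black},
           qrect/.style={fill=brown!40!white, draw=black},
           capbox/.style={pattern=north east lines, pattern color=red!70!black,
                          draw=red!70!black}}
  \filldraw[frect] (0,0)  rectangle +(1,10);
  \filldraw[frect] (1,0)  rectangle +(4,7);
  \filldraw[frect] (5,0)  rectangle +(7,5);
  \filldraw[frect] (12,0) rectangle +(5,4);
  \filldraw[qrect] (5,5)  rectangle +(7,4);
  \filldraw[qrect] (1,9)  rectangle +(7,2);
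  \filldraw[qrect] (8,9)  rectangle +(7,3);
  \filldraw[qrect] (0,11) rectangle +(7,3);
  \filldraw[capbox] (0,10) rectangle +(1,4);
  \filldraw[capbox] (1,7)  rectangle +(4,4);
  \filldraw[capbox] (5,5)  rectangle +(1,4);
  \node at (3,3.5) {$s$};
  \node at (9,6.6) {$r$};
  \node at (7,10) {$q$};
  \node at (3.5,12.5) {$t$};
  \draw[thick] (0,0) -- (18,0);
  \draw[thick,->] (0,0) -- (0,15);
  \draw[thick,->] (18,0) -- (18,15);
  \draw[dashed] (6,0) -- (6,15) node[above] {\small $1/3$};
  \draw[very thick] (0,8) -- (18,8) node[right] {$\ell_y$};
  \draw[<->] (-0.7,10) -- node[left] {\small $h$} (-0.7,14);
  \draw (1,0.15) -- (1,-0.15) node[below] {\small $f(y)$};
  \draw (5,0.15) -- (5,-0.15) node[below] {\small $x_r$};
  \draw (18,0.15) -- (18,-0.15) node[below] {\small $1$};
\end{tikzpicture}
\caption{A \BL\ packing with $\F$ in blue, $\Q$ in brown, and the region~$C$ hatched. The
line~$\ell_y$ is less than half occupied, but the gap to the left of~$r$ lies in~$C$. The
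labels are those used in the proof of Lemma~\ref{lem:line}.}
\label{fig:caps}
\end{figure}

\subsection{Covering a Horizontal Line}\label{sec:line}
The next lemma is the core of the analysis.

\begin{lemma}\label{lem:line}
If $t\in\Q$ and $0\le y<y_t$, then $2\occ(y)+\capl(y)\ge1$.
\end{lemma}
\begin{proof}
Let $q$ be the first rectangle in the ordering with $y_q>y$. It comes after~$\F$ and no later
than~$t$, so $q\in\Q$. Consider the packing just before $q$ is placed. It consists of~$\F$ and
of rectangles from~$\Q$ of width at least~$w_q$, and all bottom faces are at height at
most~$y$. Call a maximal unoccupied interval of~$\ell_y$ at this moment a \emph{gap}. The space
above a gap is empty, since no rectangle starts above~$\ell_y$. As $q$ is not placed at
height~$y$ or lower,
\begin{equation}\label{eq:gap}
  \text{every gap is shorter than } w_q .
\end{equation}

Put $f=f(y)$, and let $m$ be the total width of the rectangles from~$\Q$ that meet~$\ell_y$ at
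this moment, so that $\occ(y)\ge f+m$. If $m=0$, then $1-f<w_q\le1/2$ by~\eqref{eq:gap}, and we
are done. Otherwise, let $r$ be the leftmost of these rectangles and put
$u=\min\{x_r,1/3\}$. The lemma follows by adding the two inequalities
\[
  \text{(a)}\quad 2m+f\ge 1-u, \qquad\qquad \text{(b)}\quad f+\capl(y)\ge u .
\]

\emph{Proof of (a).}
Each gap to the right of~$r$ begins at the right face of a rectangle from~$\Q$, which
by~\eqref{eq:gap} is wider than the gap. Hence $1-x_r\le 2m$, and this gives (a) if $u=x_r$.
The interval $[f,x_r)$ is a gap or empty, so $x_r-f<w_q\le m$. Adding the two estimates yields
$1\le 3m+f$. Therefore $2m+f\ge\frac23(3m+f)\ge\frac23$, which is (a) if $u=1/3$.

\emph{Proof of (b).}
We may assume $x_r>0$, so $r$ has a left supporter~$s$. If $s$ were in~$\Q$, then
$x_s=x_r-w_s\le x_r-w_q<f$ and $y_s\le y$. The lower left corner of~$s$ would then lie in the
box $[0,f)\times[0,y]$, which is occupied by~$\F$. Hence $s\in\F$. Since $s$ supports~$r$ and
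$r$ meets~$\ell_y$, we have
\[
  h_s>y_r>y-h_r\ge y-h .
\]
The rectangles of~$\F$ to the left of~$s$ are at least as tall as~$s$. So every point
of~$\ell_y$ to the left of~$x_r$ lies in a rectangle of~$\F$ or in its cap. In particular, the
part $[0,u)$ of~$\ell_y$ is covered by $\F$ and~$C$, which proves~(b).
\end{proof}

\subsection{The Proof of the \texorpdfstring{\boldmath $13/6$}{13/6}-Approximation Ratio}
\label{sec:proof}
Integrating over the lines bounds the height reached by any rectangle of~$\Q$.

\begin{lemma}\label{lem:top}
Every $t\in\Q$ satisfies $y_t+h_t\le 2\area(\F\cup\Q)+h/3$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:first_row} gives $h_t\le y_t$, and we have
\[
  2\occ(y)\ \ge\
  \begin{cases}
    2(1-w_t)   & \text{for } 0\le y<h_t, \text{ by Lemma~\ref{lem:first_row},}\\
    1-\capl(y) & \text{for } h_t\le y<y_t, \text{ by Lemma~\ref{lem:line},}\\
    2w_t       & \text{for } y_t\le y<y_t+h_t, \text{ as $t$ meets $\ell_y$.}
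  \end{cases}
\]
The first and the last range both have length~$h_t$. Integration therefore yields
\[
  2\area(\F\cup\Q)\ \ge\ 2h_t+(y_t-h_t)-\area(C),
\]
and the claim follows from~\eqref{eq:area_C}.
\end{proof}

\thmmain*

\begin{proof}
By Lemma~\ref{lem:top}, the packing of $\F\cup\Q$ has height at most
\[
  \max\{h_{\max},\ 2\area(\F\cup\Q)+h/3\}.
\]
Placing~$\W$ adds at most $H=\sum_{r\in\W}h_r$ to this height. The rectangles in~$\W$ are wider
than~$1/2$. Thus $H\le2\area(\W)$, and also $H\le\hopt$, because no two of them fit side by
side. Consequently,
\[
  \hbl\ \le\ \max\{h_{\max}+\hopt,\ 2\area(\R)+h/3\}\ \le\ 2\hopt+h/3 .
\]
Finally, $h\le\frac12\hopt$ by Lemma~\ref{lem:first_row}, and so $\hbl\le\frac{13}{6}\hopt$.
\end{proof}

\subsection{Final Remarks}
The proof gives the more precise bound $\hbl\le2\hopt+h/3$. The guarantee thus tends to~$2$
as the rectangles of~$\Q$ become short compared with the optimum.

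The coefficient~$1/3$ in Lemma~\ref{lem:top} cannot be lowered, as an example
from~\cite[Section~3.5.2]{HZ2026} shows. For small $\epsilon>0$, take rectangles of
(width, height)
\[
  (\tfrac13,\,1+\epsilon),\quad(\tfrac13+\epsilon,\,1),\quad(\tfrac13+\epsilon,\,1),\quad
  (\tfrac13+\epsilon,\,\epsilon),\quad(\tfrac13+\epsilon,\,1).
\]
This is an $\FQW$-ordering in which the first two rectangles form~$\F$ and the others
form~$\Q$. The \BL\ packing has height~$3$. Here $h=1$ and the total area tends to~$4/3$ as
$\epsilon\to0$, so the bound of Lemma~\ref{lem:top} tends to~$3$ as well.

\section{Conclusion}
We have derived the $13/6$ bound of Hougardy and Zondervan from one inequality about
horizontal lines. The excess of~$1/6$ over the ratio~$2$ has a direct geometric meaning: it
comes from a region of width at most~$1/3$ and thickness at most~$\frac12\hopt$. Our proof does
not determine the exact ratio of the $\FQW$-ordering, which lies between $2$
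and~$13/6$~\cite{HZ2026}. It would be interesting to know whether some ordering avoids the
loss in the caps and makes the \BL\ algorithm a $2$-approximation.

\end{document}
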